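\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\iny}{\operatorname{in}_y}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ass}{Ass}

\title{Geometric vertex decomposition and liaison via leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klein and Rajchgot proved that, under mild hypotheses, a geometric vertex decomposition determines an elementary $G$-biliaison of height $1$, and that biliaisons of a certain form determine geometric vertex decompositions. We give a short proof of both statements that uses no Gr\"obner bases, flat families, or general linear combinations. It also shows that the underlying module isomorphism exists for every geometric vertex decomposition, and that one of the unmixedness hypotheses is redundant.
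\end{abstract}

\maketitle

\section{Introduction}

A standard way to study a determinantal ideal $I$ is to single out a variable $y$ and compare $I$ with two simpler ideals $N\subseteq C$ whose generators do not involve $y$. There are two well-known versions of this method:
\begin{itemize}
\item \emph{geometric vertex decomposition}, due to A.~Knutson, E.~Miller, and A.~Yong \cite{KMY09}, degenerates $I$ to the ideal $C\cap(N+\langle y\rangle)$;
\item \emph{elementary $G$-biliaison}, as used by E.~Gorla, J.~Migliore, and U.~Nagel \cite{GMN13}, compares $I$ with $C$ through an isomorphism $I/N\cong[C/N](-1)$.
\end{itemize}
For squarefree monomial ideals, vertex decomposition was connected to liaison by U.~Nagel and T.~R\"omer \cite{NR08}. The general connection is the main theorem of P.~Klein and J.~Rajchgot \cite{KR21}. It has since been applied to polarization \cite{FKRS25} and to Frobenius splitting \cite{DGKRS25}. This note has two goals.

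\subsubsection*{First goal}
We give a simpler proof of the theorem of Klein and Rajchgot, in the following form. The terminology is recalled in Sections \ref{sect:gvd} and \ref{sect:liaison}.

\begin{mainthm}
Let $R$ be a polynomial ring over a field, and let $y$ be one of its variables.
\begin{enumerate}
\item Suppose that a homogeneous, unmixed ideal $I$ has a nondegenerate geometric vertex decomposition $\iny I=C\cap(N+\langle y\rangle)$ in which $N$ is Cohen--Macaulay and $G_0$. Then $I$ is obtained from $C$ by an elementary $G$-biliaison of height $1$.
\item Suppose that $N\subseteq I\cap C$ are ideals, that $I$ is squarefree in $y$, and that $N$ has generators not involving $y$. If multiplication by $f/g$ is an isomorphism $C/N\to I/N$, where $g$ is a non-zero-divisor on $R/N$ and $\iny f=yg$, then $\iny I=C\cap(N+\langle y\rangle)$ is a geometric vertex decomposition of $I$.
\end{enumerate}
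\end{mainthm}

Part (1), which contains \cite[Corollary 4.3]{KR21}, is Corollary \ref{cor:biliaison} below. Part (2), which contains \cite[Theorem 6.1]{KR21}, is Theorem \ref{thm:converse}.

In \cite{KR21}, the heights of $I$, $C$, and $N$ are found first, by means of a flat family. They are used to choose non-zero-divisors $u$ and $v$ as general combinations of elements coming from a Gr\"obner basis, and a Gr\"obner reduction shows that multiplication by $v/u$ maps $C/N$ onto $I/N$. The converse takes two minimal counterexample arguments and a theorem from \cite{KMY09}.

The closest later work that we know of is by E.~De Negri, E.~Gorla, P.~Klein, J.~Rajchgot, and L.~Seccia. In \cite[Proposition 3.1]{DGKRS25} they give a self-contained construction of the isomorphism that needs neither a grading nor an infinite field. They also start from a Gr\"obner basis and a fraction, and so they assume that $N$ has no embedded primes and shares no minimal prime with $C$. They show along the way that their map sends an element $q$ not involving $y$ to an element of the form $qy+r$.

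We take this last property as the \emph{definition} of the map. Modulo $N$, the ideal $I$ contains no nonzero element free of $y$, so $q$ determines $r$, and no denominator is needed. The resulting map $\phi\colon C/N\to I/N$ satisfies
\begin{equation}\label{eq:star}
\iny\phi(h)=y\cdot\iny h\qquad\text{for all }h\in C/N,
\end{equation}
and its bijectivity follows at once. The heights are then deduced from $\phi$, reversing the order of the original argument. For the converse, we observe that multiplication by $f/g$ also satisfies \eqref{eq:star}.

\subsubsection*{Second goal}
We record the hypotheses that this proof makes unnecessary. The isomorphism $C/N\cong I/N$ exists for every geometric vertex decomposition (Theorem \ref{thm:iso}). In part (1), the unmixedness of $C$ is a conclusion and not an assumption (Lemma \ref{lem:height}); this was noted in \cite[Section 4.3]{KR21} when $I$ is Cohen--Macaulay. Finally, \eqref{eq:star} determines $\phi$, so the two constructions undo one another (Remark \ref{rem:inverse}).

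\subsection*{The structure of the paper}
Section \ref{sect:gvd} expresses geometric vertex decomposition in terms of leading coefficients, and Section \ref{sect:liaison} recalls the definition of elementary $G$-biliaison. The two parts of the Main Theorem are proved in Sections \ref{sect:forward} and \ref{sect:converse}. The proofs rely only on textbook commutative algebra.

\subsection*{Notational conventions}
We fix an arbitrary field $\kappa$, the standard graded ring $R=\kappa[x_1,\dots,x_n]$, and a variable $y=x_j$. We write $R=A[y]$, where $A$ is the polynomial ring in the other variables. An ideal of $R$ is \textbf{$y$-free} if it is generated by elements of $A$. It is \textbf{squarefree in $y$} if it is generated by elements of $y$-degree at most $1$. Statement numbers for \cite{KR21} refer to the arXiv version.

\section{Geometric vertex decomposition and leading coefficients}\label{sect:gvd}

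Let $B$ be a commutative ring. The \textbf{initial $y$-form} $\iny h$ of $h\in B[y]$ is its term of highest $y$-degree, with $\iny 0=0$. For an ideal $J\subseteq B[y]$, let $\iny J$ be the ideal generated by the initial $y$-forms of its elements. Let $L_d(J)\subseteq B$ be the ideal consisting of the coefficients of $y^d$ in the elements of $J$ of $y$-degree at most $d$. Then
\begin{equation}\label{eq:L}
J\cap B=L_0(J)\subseteq L_1(J)\subseteq\cdots\qquad\text{and}\qquad \iny J=\bigoplus_{d\geq0}L_d(J)\,y^d.
\end{equation}
The $L_d(J)$ are familiar from the proof of the Hilbert basis theorem. They are M.~Green's partial elimination ideals \cite{Gre98}.

\begin{definition}[\cite{KMY09, KR21}]
For an ideal $I\subseteq R=A[y]$, set $N_{y,I}=L_0(I)R$ and $C_{y,I}=\bigl(\bigcup_d L_d(I)\bigr)R$. An equality $\iny I=C_{y,I}\cap(N_{y,I}+\langle y\rangle)$ is a \textbf{geometric vertex decomposition} of $I$ with respect to $y$. It is \textbf{nondegenerate} if $C_{y,I}\neq R$ and $\sqrt{C_{y,I}}\neq\sqrt{N_{y,I}}$.
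\end{definition}

In \cite{KR21}, the same ideals are described as $\langle q_i\mid d_i=0\rangle$ and $\langle q_i\rangle$, where the $y^{d_i}q_i$ are generators of $\iny I$ coming from a Gr\"obner basis. The descriptions agree because \eqref{eq:L} gives $L_d(I)=\langle q_i\mid d_i\leq d\rangle$. Both ideals are $y$-free, both are homogeneous if $I$ is, and $N_{y,I}\subseteq I\cap C_{y,I}$.

We will always work modulo $N$. Given ideals $N\subseteq I\cap C$ of $R$ with $N$ $y$-free, we write
\[
B=A/(N\cap A),\qquad S=R/N=B[y],\qquad J=I/N,\qquad K=C/N.
\]

\begin{lemma}\label{lem:dictionary}
Let $N\subseteq I\cap C$, with both $N$ and $C$ $y$-free. The following are equivalent:
\begin{enumerate}
\item $N=N_{y,I}$, $C=C_{y,I}$, and $\iny I=C\cap(N+\langle y\rangle)$;
\item $\iny J=yK$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing coefficients gives $C\cap(N+\langle y\rangle)=(N\cap A)\oplus\bigoplus_{d\geq1}(C\cap A)y^d$. Hence (1) says that $L_0(I)=N\cap A$ and that $L_d(I)=C\cap A$ for $d\geq1$. An element of $J$ of $y$-degree at most $d$ has a representative in $I$ of $y$-degree at most $d$, since the higher terms of any representative lie in $N$ and may be deleted. Thus $L_d(J)=L_d(I)/(N\cap A)$, and so (2) says the same thing.
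\end{proof}

\section{Background on $G$-biliaison}\label{sect:liaison}

An ideal of $R$ is \textbf{unmixed} if all of its associated primes have the same height. We call an ideal $N$ Cohen--Macaulay if $R/N$ is, and we call it $\mathbf{G_0}$ if $R/N$ is Gorenstein at each of its minimal primes.

\begin{definition}[{\cite[Definition 3.3]{KR21}}]\label{def:biliaison}
Suppose that $I,C\subseteq R$ are homogeneous, saturated, and unmixed, and have the same height. Then $I$ is obtained from $C$ by an \textbf{elementary $G$-biliaison of height $\ell$} if $I/N\cong[C/N](-\ell)$ as graded $R/N$-modules for some homogeneous, Cohen--Macaulay, $G_0$ ideal $N\subseteq I\cap C$ with $\hgt N=\hgt I-1$.
\end{definition}

For the relation of this notion to Gorenstein linkage, see \cite{Har07}. We need only three facts about the Cohen--Macaulay property, for which see \cite[Section 2.1]{BH93}: a Cohen--Macaulay ring has no embedded primes, its quotient by a non-zero-divisor is again Cohen--Macaulay, and a homogeneous Cohen--Macaulay ideal of $R$ is unmixed.

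\section{Geometric vertex decompositions give $G$-biliaisons}\label{sect:forward}

In this section, $I\subseteq R$ is an ideal that has a geometric vertex decomposition with respect to $y$. We set $N=N_{y,I}$ and $C=C_{y,I}$, and we use the notation $B,S,J,K$ of Section \ref{sect:gvd}. We also set $\cc=K\cap B$, so that $K=\bigoplus_{d\geq 0}\cc\,y^d$.

\subsection{The isomorphism}

\begin{theorem}\label{thm:iso}
There is an isomorphism of $S$-modules $\phi\colon K\to J$ satisfying \eqref{eq:star}. If $I$ is homogeneous, then $\phi$ is a graded isomorphism $[C/N](-1)\to I/N$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dictionary}, we have $\iny J=yK$. In particular, $J\cap B=0$ and $L_1(J)=\cc$. So for each $q\in\cc$ there is exactly one element of $J$ of the form
\[
\phi(q)=qy+r,\qquad r\in B.
\]
By uniqueness, $\phi\colon\cc\to J$ is $B$-linear. Hence $\phi\bigl(\sum q_dy^d\bigr)=\sum\phi(q_d)y^d$ defines an $S$-linear map $K\to J$. This map satisfies \eqref{eq:star}, so it is injective. If $0\neq p\in J$, then $\iny p=qy^{d+1}$ with $q\in\cc$ and $d\geq0$, and $p-\phi(qy^d)\in J$ has smaller $y$-degree than $p$. By induction, $\phi$ is surjective.

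If $I$ is homogeneous and $q\in\cc$ is homogeneous of degree $e$, then the degree $e+1$ component of $\phi(q)$ lies in $J$ and has the form $qy+r'$ with $r'\in B$. By uniqueness, it equals $\phi(q)$.
\end{proof}

\subsection{The heights}

The second paragraph of the next proof is a standard argument about linearly equivalent generalized divisors (compare \cite{Har07}), which we write out in full.

\begin{lemma}\label{lem:height}
Suppose that the decomposition is nondegenerate, that $I$ and $N$ are unmixed, and that $N$ is Cohen--Macaulay. Then $C$ is unmixed, and $\hgt I=\hgt C=\hgt N+1$.
\end{lemma}

\begin{proof}
Since $N$ is unmixed, $\hgt P=\hgt N+\hgt(P/N)$ for each prime $P\supseteq N$ of $R$. As $I$ and $C$ are proper, we must show that all primes of $S$ in $\Ass(S/J)$ or in $\Ass(S/K)$ have height $1$. By nondegeneracy, we can choose a minimal prime $\pp$ of $B$ and an element $q\in\cc\setminus\pp$. Because $J\cap B=0$, some minimal prime $Q$ of $J$ avoids the multiplicative set $B\setminus\pp$, and then $Q\cap B=\pp$. Now $Q$ contains $\phi(q)=qy+r\notin\pp S$, so $Q$ corresponds to a nonzero prime of $\operatorname{Frac}(B/\pp)[y]$, and $\hgt Q=1$. As $I$ is unmixed, all primes in $\Ass(S/J)$ have height $1$.

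The associated primes of $S$ have height $0$, so $J$ contains a non-zero-divisor $v$. The element $u=\phi^{-1}(v)$ has the same annihilator as $v$, so it is a non-zero-divisor too. For $h\in K$ we have $u\phi(h)=\phi(uh)=vh$, and hence $uJ=vK$. This gives exact sequences
\[
0\to S/K\xrightarrow{\ v\ }S/uJ\qquad\text{and}\qquad 0\to S/J\xrightarrow{\ u\ }S/uJ\to S/uS\to0.
\]
Therefore $\Ass(S/K)\subseteq\Ass(S/J)\cup\Ass(S/uS)$. Since $S/uS$ is Cohen--Macaulay, its associated primes are minimal over $uS$, and these have height $1$ by Krull's principal ideal theorem.
\end{proof}

\begin{corollary}\label{cor:biliaison}
Suppose that $I$ is homogeneous and unmixed, that the decomposition is nondegenerate, and that $N$ is Cohen--Macaulay and $G_0$. Then $I$ is obtained from $C$ by an elementary $G$-biliaison of height $1$.
\end{corollary}

\begin{proof}
The ideals $N$ and $C$ are homogeneous, and so $N$ is unmixed. Theorem \ref{thm:iso} supplies the isomorphism required by Definition \ref{def:biliaison}. Lemma \ref{lem:height} supplies the heights and the unmixedness of $C$. Since $C$ is proper and $y$-free, the common height of $I$ and $C$ is less than $n$. Being unmixed, both ideals are therefore saturated.
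\end{proof}

\begin{example}
Let $I=\langle xz,\,x(y-w)\rangle\subseteq\kappa[x,y,z,w]$. Then $\iny I=\langle xz,xy\rangle$, so $N=\langle xz\rangle$ and $C=\langle x\rangle$, and $\phi(x)=x(y-w)$. Here $z$ kills $C/N$, so $C$ contains no element that could serve as the denominator in the constructions of \cite{KR21, DGKRS25}. Also $\hgt C=\hgt N$, which shows that Lemma \ref{lem:height} needs $I$ to be unmixed.
\end{example}

\section{Recovering the decomposition from the $G$-biliaison}\label{sect:converse}

We turn to the second part of the Main Theorem. In \cite[Theorem 6.1]{KR21}, the hypothesis on $N$ is that $y$ does not occur in its reduced Gr\"obner basis, which of course makes $N$ $y$-free.

\begin{theorem}\label{thm:converse}
Let $N\subseteq I\cap C$ be ideals of $R$, where $N$ is $y$-free and $I$ is squarefree in $y$. Let $f,g\in R$ satisfy $\iny f=yg$, with $g$ a non-zero-divisor on $R/N$. Suppose that multiplication by $f/g$ is an isomorphism $\phi\colon C/N\to I/N$. Then $N=N_{y,I}$, $C=C_{y,I}$, and $\iny I=C\cap(N+\langle y\rangle)$.
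\end{theorem}

\begin{proof}
Since $yg=\iny f$, we have $g=by^m$ and $f=by^{m+1}+(\text{terms of lower $y$-degree})$ with $b\in A$. Pass to $S=B[y]$, where $b$ is a non-zero-divisor because $g$ is. For $h\in K$, taking initial $y$-forms in $g\phi(h)=fh$ then gives $g\cdot\iny\phi(h)=yg\cdot\iny h$. Cancelling $g$, we see that $\phi$ satisfies \eqref{eq:star}.

In particular, $\phi$ raises the $y$-degree of every nonzero element by exactly $1$. The ideal $J$ has generators of $y$-degree at most $1$. Their preimages lie in $B$ and generate $K$. Thus $C$ is $y$-free and $\iny K=K$. Using \eqref{eq:star} and the surjectivity of $\phi$, we get $\iny J=y\cdot\iny K=yK$. Now apply Lemma \ref{lem:dictionary}.
\end{proof}

\begin{remark}\label{rem:inverse}
The biliaison of Corollary \ref{cor:biliaison} has the form required by Theorem \ref{thm:converse}. Indeed, $J$ is generated by $\phi(\cc)$, so $I$ is squarefree in $y$. Moreover, $K=\cc S$ contains the non-zero-divisor $u$ from the proof of Lemma \ref{lem:height}, so $\cc$ has zero annihilator and therefore contains a non-zero-divisor $q$. The identity $q\phi(h)=\phi(q)h$ shows that $\phi$ is multiplication by $(qy+r)/q$.

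In the other direction, any $S$-linear map $K\to J$ satisfying \eqref{eq:star} sends each $q\in\cc$ to an element of $J$ of the form $qy+r$ with $r\in B$, and so it is the map of Theorem \ref{thm:iso}. Hence applying Theorem \ref{thm:converse} and then Theorem \ref{thm:iso} returns the original isomorphism. In particular, the different fractions discussed in \cite[Remark 6.3]{KR21} all represent the same map.
\end{remark}

\end{document}
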